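\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\title[Failure of tensorisation for quantum Markov semigroups]{Convex Entropy Decay and Logarithmic Sobolev Inequalities Do Not Tensorise for Quantum Markov Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\setC}{{\mathbb C}}
\newcommand{\mat}{{\mathbb M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ons}{\mathbf{K}}
\newcommand{\cvx}{\mathbf{M}}
\newcommand{\ent}{\mathcal{H}}
\newcommand{\fish}{\mathcal{I}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kcd}{\kappa_{\mathrm{cd}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}

\begin{document}

\begin{abstract}
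  We study four constants that govern the equilibration of a quantum Markov semigroup:
  the entropic Ricci curvature, the modulus of convex entropy decay,
  and the standard and the modified logarithmic Sobolev constant.
  For Markov chains, each of them passes from the factors to a product.
  We prove that all four statements fail for primitive, trace-symmetric semigroups on matrix algebras,
  already for two identical factors.
  For curvature and convex decay the loss is unbounded:
  a semigroup can have curvature almost $1/2$ while that of its tensor square is arbitrarily negative.
  The proof applies the Hessian splitting behind the classical tensorisation theorem
  to two generators that act on the same system.
  For the logarithmic Sobolev constants, we show that the minimum of a weighted sum of entropy and dissipation
  is not additive, and we convert this into a strict loss in the constant.
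\end{abstract}

\maketitle

\section{Introduction}
\subsection{Symmetric quantum Markov semigroups}
This paper concerns the evolution
\begin{align}
  \label{eq:flow}
  \partial_t\rho=\gen\rho,\qquad \gen=T(\Psi-\id),
\end{align}
of a state $\rho$, that is, of a non-negative matrix of unit trace in $\mat_d=\setC^{d\times d}$.
Here $T>0$, and $\Psi$ is a \emph{symmetric channel}:
a unital completely positive map on $\mat_d$ that is self-adjoint for $\langle X,Y\rangle=\tr X^*Y$.
We call $\gen$ a \emph{symmetric generator}.
It is \emph{primitive} if all solutions converge to $u=\mathbf 1/d$.
Invertible states are called faithful, and $\|\cdot\|_p$ denotes the Schatten norms.

Equation \eqref{eq:flow} is the non-commutative counterpart of a reversible Markov chain.
Two systems that are exposed to this noise independently evolve under the \emph{tensor square}
\[ \gen^{(2)}=\gen\otimes\id+\id\otimes\gen \quad\text{on }\mat_d\otimes\mat_d. \]

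\subsection{Gradient structure and rates of equilibration}
Let $S(\rho)=-\tr\rho\log\rho$.
The relative entropy and its two dissipation functionals are
\begin{align*}
  \ent(\rho)=\log d-S(\rho),\qquad
  \fish_1^\gen(\rho)=-\langle\gen\rho,\log\rho\rangle,\qquad
  \fish_2^\gen(\rho)=-\langle\gen\sqrt\rho,\sqrt\rho\rangle .
\end{align*}
Following \cite{OZ,KT}, the modified ($j=1$) and the standard ($j=2$) logarithmic Sobolev constants are
\[ \alpha_j(\gen)=\inf\big\{\fish_j^\gen(\rho)/\ent(\rho)\,;\,\rho\neq u\text{ faithful}\big\}. \]
The first is the optimal exponential rate of entropy decay, and the second governs hypercontractivity.

Carlen and Maas \cite{CM17,CM20} showed that \eqref{eq:flow} is the gradient flow of $\ent$ in a transport metric.
The modulus of geodesic convexity of $\ent$ is the \emph{entropic Ricci curvature} $\Ric(\gen)$, see also \cite{DR}.
Testing the Hessian only in the direction of the flow gives the \emph{convex decay inequality}
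\begin{align}
  \label{eq:cdi}\tag{CDI}
  -\frac{\mathrm d}{\mathrm dt}\fish_1^\gen(\rho_t)\ge2\kappa\,\fish_1^\gen(\rho_t)
  \quad\text{along all faithful solutions.}
\end{align}
We write $\kcd(\gen)$ for the supremum of the admissible $\kappa\in\mathbb R$.
By the Bakry--\'Emery argument \cite{BE}, primitive generators satisfy
\begin{align}
  \label{eq:chain}
  \Ric(\gen)\le\kcd(\gen)\le\tfrac12\alpha_1(\gen).
\end{align}

\subsection{Tensorisation and main result}
For Markov chains, none of these constants deteriorates under products.
For logarithmic Sobolev inequalities this is classical, see \cite{Gross}.
For $\Ric$ it is due to Erbar and Maas \cite{EM}.
For $\kcd$, which was studied on discrete spaces in \cite{CDPP}, it is due to Maas and Matthes \cite[Theorem 2]{MM}.

The classical proofs condition on one of the factors, which is not possible for an entangled state.
Whether the conclusions survive is a recurring question in the quantum theory, see \cite{KT,TPK,MFW,BDR,WZ}.
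There are positive answers in special cases, notably for unital qubit semigroups \cite{King};
see \cite{BDR} for depolarizing semigroups.
For general generators, \cite{TPK,MFW} bound $\alpha_2$ uniformly in the number of factors, at a cost that depends on $d$.
The difficulty has led to \emph{complete} versions of $\alpha_1$ \cite{GJL} and of $\Ric$ \cite{WZ}.
These include a noiseless reference system in the definition, and they do tensorise.
The complete version of $\alpha_1$ is positive \cite{GR},
and it is within a factor of order $\log d$ of the spectral gap \cite{GJLL};
see \cite{GG,GW} for recent work on entropy contraction.
A noiseless reference system can lower $\alpha_1$ \cite{BGJ}, and related gaps between curvature notions appear in \cite{MWZ}.
This does not contradict tensorisation, because a noiseless factor is not primitive.
To our knowledge, the question has remained open for primitive factors, for each of the four constants.
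We answer it negatively in all four cases.

\begin{thm}
  \label{thm:main}
  \begin{enumerate}
  \item[(a)] For all $\delta,M>0$ there is a primitive symmetric generator $\gen$ on a matrix algebra such that
    \[ \kcd(\gen)\ge\Ric(\gen)\ge\tfrac12-\delta
    \qquad\text{and}\qquad \Ric(\gen^{(2)})\le\kcd(\gen^{(2)})<-M. \]
  \item[(b)] For each $j\in\{1,2\}$ there is a primitive symmetric generator $\gen$ on a matrix algebra such that
    \[ \alpha_j(\gen^{(2)})<\alpha_j(\gen). \]
  \end{enumerate}
\end{thm}

By (a), even non-negativity of the curvature, or convexity of $t\mapsto\ent(\rho_t)$, is not inherited by products.
By (b), hypercontractivity does not tensorise either, see Remark \ref{rmk:consequences}.
The examples are random and of large dimension, and the loss in (b) is small.
We do not decide whether $\alpha_1$ and $\alpha_2$ tensorise up to a universal factor.

\subsection{On-diagonal vs.\ off-diagonal terms}
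Our starting point is the proof in \cite{MM}, which builds on \cite{EM}.
When a generator is a sum of pieces, the Hessian of $\ent$ is a double sum,
and each term records how the metric of one piece changes along the flow of another.
For a product, the off-diagonal terms are non-negative, and the on-diagonal terms supply the constant.

For (a), we run this argument for two pieces that act on the \emph{same} system.
One of them is a randomizing channel in the sense of \cite{HLSW}.
On a single system it is close to the completely depolarizing channel, which commutes with every symmetric channel.
This makes the off-diagonal terms almost non-negative.
On entangled states the two pieces are far from commuting, and the entropy production increases in time.

For (b), we keep the point of view of \cite{MM} that entropy and dissipation should be treated as a pair,
but further tools are needed.
We show that $\inf(S+\lambda\fish_j)$ is strictly subadditive,
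because a jump in the first factor and a jump in the second one can lead from an entangled state to the same place.
The maximally entangled test state comes from the counterexamples to additivity of minimal output entropies \cite{HW,Has},
and the use of Haagerup's inequality in that context is due to Collins \cite{Col}.
The passage from this minimum to a logarithmic Sobolev constant is in the spirit of Shor's channel extensions \cite{Shor}.

\subsection{Plan of the paper}
Section \ref{sct:hessian} provides the estimate for the individual terms in the Hessian,
and Section \ref{sct:convex} contains the proof of Theorem \ref{thm:main}(a).
Subadditivity is established in Section \ref{sct:register}.
It is used in Section \ref{sct:lsi} to prove Theorem \ref{thm:main}(b).

\section{Estimates for the Hessian of the entropy}
\label{sct:hessian}

\subsection{The Onsager form}
Let $\mu$ be a finite measure on the unitary group $\mathrm U(d)$, invariant under $U\mapsto U^*$, with total mass $|\mu|$.
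It defines the symmetric generator $\gen X=\int(UXU^*-X)\dd\mu(U)$.
For $\rho>0$ with eigenvalues $r_l$ and orthonormal eigenvectors $\psi_l$,
the Onsager form of \cite{CM17} is the quadratic form
\begin{align}
  \label{eq:ons}
  \ons^\mu_\rho[A]=\frac12\int\!\!\int_0^1\big\langle[U,A],\rho^s[U,A]\rho^{1-s}\big\rangle\dd s\dd\mu
  =\frac12\sum_{l,l'}\Lambda(r_l,r_{l'})\int\big|\langle\psi_l,[U,A]\psi_{l'}\rangle\big|^2\dd\mu
\end{align}
on self-adjoint matrices $A$, where $\Lambda$ is the logarithmic mean.
It is linear in $\mu$, and it does not change if a multiple of $\mathbf 1$ is added to $A$.
We write $\ons^\mu_\rho[A,B]$ for the associated real bilinear form.
The gradient flow structure is the identity $\ons^\mu_\rho[A,\log\rho]=-\langle A,\gen\rho\rangle$.
The Hessian of $\ent$ is
\begin{align}
  \label{eq:hess}
  \cvx_\rho[A]=-\ons^\mu_\rho[A,\gen A]+\frac12\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\ons^\mu_{\rho+t\gen\rho}[A],
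\end{align}
and $\Ric(\gen)\ge\kappa$ means that $\cvx_\rho\ge\kappa\ons_\rho^\mu$ for all faithful states, see \cite{CM20}.
The choice $A=\log\rho$ gives \eqref{eq:cdi}, see \cite[Section 2.2]{MM}.

\begin{lem}
  \label{lem:ons}
  For each self-adjoint $A$, the following holds.
  \begin{enumerate}
  \item[(i)] The map $\rho\mapsto\ons^\mu_\rho[A]$ is homogeneous of degree one, concave and monotone.
  \item[(ii)] $\ons_\rho^\mu[A]\le2|\mu|\,\|A\|_\infty^2$ for every faithful state $\rho$.
  \item[(iii)] Let the symmetric channel $\Psi$ be an average of maps $X\mapsto WXW^*$,
    with unitaries $W$ such that $\mu$ is invariant under conjugation by $W$.
    Then $\ons^\mu_\rho[\Psi A]\le\ons^\mu_{\Psi\rho}[A]$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Concavity is Lieb's theorem \cite{Lieb} that $\rho\mapsto\tr X^*\rho^sX\rho^{1-s}$ is concave.
  A non-negative, concave and homogeneous function is superadditive, hence monotone.
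  H\"older's inequality gives $\tr X^*\rho^sX\rho^{1-s}\le\|X\|_\infty^2$, which proves (ii).
  For (iii), note that $\ons^\mu_\rho[WAW^*]=\ons^\mu_{W^*\rho W}[A]$,
  and average over $W$, using convexity in $A$ and concavity in $\rho$.
\end{proof}

\subsection{Splitting of the Hessian}
For a measure $\mu$ as above and any symmetric channel $\Psi$, define
\[ \cvx^{\mu,\Psi}_\rho[A]=\ons^\mu_\rho[A,A-\Psi A]
+\frac12\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\ons^\mu_{\rho+t(\Psi\rho-\rho)}[A]. \]
Suppose that $\mu=\sum_kc_k\mu_k$ with probability measures $\mu_k$,
and let $\Psi_kX=\int UXU^*\dd\mu_k$. Then \eqref{eq:hess} becomes
\begin{align}
  \label{eq:split}
  \cvx=\sum_lc_l\cvx^{\mu,\Psi_l}=\sum_{k,l}c_kc_l\cvx^{\mu_k,\Psi_l}.
\end{align}
We estimate all terms by the following variant of the concavity arguments in \cite{EM,WZ}.

\begin{lem}
  \label{lem:term}
  If $\ons^\mu_\rho[\Psi A]\le\gamma\,\ons^\mu_{\Psi\rho}[A]$ for some $\gamma>0$, then
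  $\cvx^{\mu,\Psi}_\rho[A]\ge\frac{1-\gamma}2\ons^\mu_\rho[A]$.
\end{lem}
\begin{proof}
  By concavity, the derivative in $t$ is at least $\ons^\mu_{\Psi\rho}[A]-\ons^\mu_\rho[A]$. Hence
  \[ \cvx^{\mu,\Psi}_\rho[A]\ge\tfrac12\ons^\mu_\rho[A]-\ons^\mu_\rho[A,\Psi A]+\tfrac1{2\gamma}\ons^\mu_\rho[\Psi A]. \]
  Now use $\ons^\mu_\rho[A,\Psi A]\le\frac\gamma2\ons^\mu_\rho[A]+\frac1{2\gamma}\ons^\mu_\rho[\Psi A]$.
\end{proof}

\begin{rmk}
  If $\mu_k$ and $\mu_l$ act on different tensor factors, Lemma \ref{lem:ons}(iii) allows $\gamma=1$.
  So the off-diagonal terms of such a product are non-negative, as they are for Markov chains.
  It is the conditioning in the on-diagonal terms that has no quantum analogue.
\end{rmk}

\section{Loss of convex entropy decay}
\label{sct:convex}

\subsection{Construction of the generator}
For a large integer $b$, put $m=b^2$ and $d=b^3$, so that $\mat_d=\mat_m\otimes\mat_b$.
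Let $\mu_0$ be the Haar probability measure on $\mathrm U(d)$, and let $\mu_E$ be the one on $\mathbf 1\otimes\mathrm U(b)$.
The channel of $\mu_E$ is the conditional expectation
\[ EX=(\tr_bX)\otimes u_b,\qquad u_b=\mathbf 1_b/b. \]
Let $r=\lceil d\log^2d\rceil$.
Given $U_1,\ldots,U_r\in\mathrm U(d)$, let $\mu_\Phi$ be the uniform distribution on the list $U_1,U_1^*,\ldots,U_r,U_r^*$,
and let $\Phi$ be its channel. For $\theta>0$, we consider
\begin{align}
  \label{eq:genA}
  \gen=(\Phi-\id)+\theta(E-\id),\qquad \mu=\mu_\Phi+\theta\mu_E.
\end{align}
We denote by $\omega_n$ the projection onto the maximally entangled vector
$\Omega_n=n^{-1/2}\sum_ie_i\otimes e_i$ in $\setC^n\otimes\setC^n$.
On two copies of $\setC^m\otimes\setC^b$ we use the test state
\[ \sigma=\omega_m\otimes u_b\otimes u_b, \]
in which the two factors $\setC^m$ are entangled.
Write $\Phi^{[1]}=\Phi\otimes\id$ and $\Phi^{[2]}=\id\otimes\Phi$, and likewise for $E$.
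Note that $E^{[1]}\sigma=E^{[2]}\sigma=\sigma$.

\begin{lem}
  \label{lem:random}
  Let $\eps>0$. For all sufficiently large $b$, the $U_i$ can be chosen such that
  \begin{gather}
    \label{eq:rip}
    (1-\eps)\|Z\|_2^2\le d\int|\tr UZ|^2\dd\mu_\Phi(U)\le(1+\eps)\|Z\|_2^2
    \quad\text{whenever }\operatorname{rank}Z\le2,\\
    \label{eq:gain}
    S(E^{[1]}\Phi^{[1]}\sigma)-S(\Phi^{[1]}\sigma)\ge\tfrac14\log d .
  \end{gather}
\end{lem}
\begin{proof}
  Choose the $U_i$ independently with law $\mu_0$.
  The estimate \eqref{eq:rip} follows from the usual net argument, cf.\ \cite{HLSW,CP}.
  Every real $1$-Lipschitz function $F$ on $(\mathrm U(d),\|\cdot\|_2)$ satisfies
  $\mathbb P(|F-\mathbb EF|>t)\le2e^{-cdt^2}$ with a universal $c>0$, see \cite[Chapter 5]{Meckes}.
  So for $\|Z\|_2=1$, the variable $d|\tr UZ|^2$ has mean one and uniformly exponential tails.
  By Bernstein's inequality, $\frac dr\sum_i|\tr U_iZ|^2$ deviates from $1$ by more than $\eps/2$
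  with probability at most $2e^{-c_\eps r}$.
  This expression is $2d^2$-Lipschitz in $Z$ on the unit ball,
  and the matrices of rank at most two and unit norm have a $d^{-3}$-net with $e^{O(d\log d)}$ elements.
  Since $|\tr U^*Z|=|\tr UZ^*|$, a union bound gives \eqref{eq:rip} with probability tending to one.

  The state $\Phi^{[1]}\sigma$ has rank at most $2rb^2$, so its entropy is at most $(5+o(1))\log b$.
  Let $\tau(U)$ be the marginal of the pure state $(U\otimes\mathbf 1)\Omega_d$ on the two factors $\setC^m$. Then
  \[ E^{[1]}\Phi^{[1]}\sigma=\tau\otimes u_b\otimes u_b,\qquad
  \tau=\frac1{2r}\sum_i\big(\tau(U_i)+\tau(U_i^*)\big), \]
  and $\mathbb E\tau(U)=\mathbf 1/m^2$.
  Let $F$ be the flip on $\setC^d\otimes\setC^d$, and let $F_m$ flip only the factors $\setC^m$.
  By Schur's lemma, $\mathbb E\,(U\otimes U)^*F_m(U\otimes U)=x\mathbf 1+yF$.
  Taking traces against $\mathbf 1$ and $F$ gives $xd+y=b$ and $x+yd=m$. Therefore
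  \[ \mathbb E\tr\tau(U)^2=\frac1{d^2}\,\mathbb E\tr\big[(U\otimes U)^*F_m(U\otimes U)F_m\big]
  =\frac{xb+ym}d=\frac{m^2+b^2-2}{d^2-1}\le\frac2{b^2}. \]
  By independence, $\mathbb E\tr\tau^2\le m^{-2}+2/(rb^2)\le2b^{-4}$.
  So with probability at least $1/2$ we have $S(\tau)\ge-\log\tr\tau^2\ge4\log b-\log4$.
  In that case the left-hand side of \eqref{eq:gain} is at least $(1-o(1))\log b=(\frac13-o(1))\log d$.
\end{proof}

\subsection{Geodesic convexity for one copy}
\begin{prp}
  \label{prp:one}
  If \eqref{eq:rip} holds with $\eps\le\frac12$, then the generator \eqref{eq:genA} is primitive, and
  \[ \Ric(\gen)\ge\tfrac12-4(1+\theta)\eps^2-2\theta\eps. \]
\end{prp}
\begin{proof}
  We have $\langle\psi_l,[U,A]\psi_{l'}\rangle=\tr UZ$ with $Z=[A,\psi_{l'}\psi_l^*]$, which has rank at most two.
  Since $d\int|\tr UZ|^2\dd\mu_0=\|Z\|_2^2$, it follows from \eqref{eq:ons} and \eqref{eq:rip} that
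  \begin{align}
    \label{eq:compare}
    (1-\eps)\ons^{\mu_0}_\rho\le\ons_\rho^{\mu_\Phi}\le(1+\eps)\ons^{\mu_0}_\rho\quad\text{for all }\rho>0.
  \end{align}
  For $Z$ of rank one, \eqref{eq:rip} says that $(1-\eps)u\le\Phi\rho\le(1+\eps)u$ for all pure states $\rho$, hence for all states.
  In particular, each traceless self-adjoint $A$ satisfies
  \begin{align}
    \label{eq:forget}
    \|\Phi A\|_\infty^2\le\eps^2\|A\|_1^2/d^2\le\eps^2\|A\|_2^2/d=\eps^2\ons_u^{\mu_0}[A].
  \end{align}
  Thus $\|\Phi A\|_2\le\eps\|A\|_2$, and $\gen$ is primitive.

  By \eqref{eq:split}, the Hessian is
  \[ \cvx=\cvx^{\mu,\Phi}+\theta\,\cvx^{\mu_\Phi,E}+\theta^2\,\cvx^{\mu_E,E}. \]
  We apply Lemma \ref{lem:term} to each term, for a faithful state $\rho$ and a traceless $A$.
  For the first term, Lemma \ref{lem:ons}(i)--(ii), \eqref{eq:compare} and \eqref{eq:forget} give
  \[ \ons^\mu_\rho[\Phi A]\le2(1+\theta)\eps^2\ons_u^{\mu_0}[A],\qquad
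  \ons^\mu_{\Phi\rho}[A]\ge(1-\eps)^2\ons_u^{\mu_0}[A], \]
  so $\gamma=8(1+\theta)\eps^2$ is admissible.
  For the second term, \eqref{eq:compare} and Lemma \ref{lem:ons}(iii) give
  \[ \ons^{\mu_\Phi}_\rho[EA]\le(1+\eps)\ons^{\mu_0}_\rho[EA]\le(1+\eps)\ons^{\mu_0}_{E\rho}[A]
  \le\frac{1+\eps}{1-\eps}\ons^{\mu_\Phi}_{E\rho}[A], \]
  so $\cvx^{\mu_\Phi,E}_\rho\ge-2\eps\ons^{\mu_\Phi}_\rho\ge-2\eps\ons^\mu_\rho$.
  The third term is non-negative, again by Lemma \ref{lem:ons}(iii).
  Adding the three bounds proves the claim.
\end{proof}

\subsection{Entropy along the tensor square}
\begin{prp}
  \label{prp:two}
  Let $M>0$ and $\theta=32M+40$. If \eqref{eq:gain} holds and $d$ is large enough in terms of $M$,
  then $\kcd(\gen^{(2)})<-M$.
\end{prp}
\begin{proof}
  Suppose that $\gen^{(2)}$ satisfies \eqref{eq:cdi} with $\kappa=-M$.
  Then $\fish_1(\rho_{s+t})\le e^{2Mt}\fish_1(\rho_s)$ along faithful solutions.
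  Integration over $s\in[0,t]$ yields
  \begin{align}
    \label{eq:increments}
    S(\rho_{2t})-2S(\rho_t)+S(\rho_0)\le(e^{2Mt}-1)\big(S(\rho_t)-S(\rho_0)\big).
  \end{align}
  By continuity, this also holds for $\rho_0=\sigma$.

  Let $W_t$ be the random word obtained by appending the letters $\Phi^{[1]},\Phi^{[2]},E^{[1]},E^{[2]}$ on the left,
  at the respective rates $c_x=1,1,\theta,\theta$. Then $\rho_t=\mathbb E\,W_t\sigma$.
  For a word $w$, define
  \[ s(w)=\frac{S(w\sigma)}{\log d}\in[0,2],\qquad g(w)=\sum_xc_x\big(s(xw)-s(w)\big). \]
  Every summand in $g$ is non-negative, since unital channels do not decrease $S$.
  The entropy of a mixture exceeds the average entropy by an amount between zero and the Shannon entropy of the weights.
  Moreover, $W_t$ has three or more letters with probability $O(t^3)$. Hence, for $t\le1$,
  \[ \frac{S(\rho_t)}{\log d}=s(\emptyset)+F_1t+\frac12F_2t^2+O\Big(t^3+\frac1{\log d}\Big),
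  \qquad F_1=g(\emptyset),\quad F_2=\sum_xc_x\big(g(x)-g(\emptyset)\big), \]
  with implicit constants that depend only on $\theta$.

  The letters $E^{[i]}$ leave $\sigma$ invariant.
  So $F_1\le4$, and these letters contribute nothing to the sum that defines $F_2$.
  By \eqref{eq:gain}, $g(\Phi^{[1]})\ge\theta/4$, and therefore $F_2\ge\theta/4-8=8M+2$.
  On the other hand, \eqref{eq:increments} implies
  \[ F_2\le2MF_1+O\Big(t+\frac1{t^2\log d}\Big)\le 8M+O\Big(t+\frac1{t^2\log d}\Big). \]
  Choosing first $t$ small and then $d$ large gives a contradiction.
\end{proof}

Theorem \ref{thm:main}(a) follows.
Fix $\theta=32M+40$, then $\eps\le\frac12$ with $4(1+\theta)\eps^2+2\theta\eps\le\delta$, and finally a large $b$.
Then combine Lemma \ref{lem:random}, Propositions \ref{prp:one} and \ref{prp:two}, and the first inequality in \eqref{eq:chain}.

\section{Subadditivity for entropy and dissipation}
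\label{sct:register}
Given a symmetric channel $\Phi$ on $\mat_d$, a number $\lambda>0$ and $j\in\{1,2\}$, define
\[ \calG=S+\lambda\,\fish_j^{\Phi-\id},\qquad \calG^{(2)}=S+\lambda\,\fish_j^{(\Phi-\id)^{(2)}} \]
on the faithful states of one and of two copies, respectively.
This section is devoted to the following statement.

\begin{prp}
  \label{prp:register}
  For each $j\in\{1,2\}$, there are $d$, $\Phi$ and $\lambda$ such that $\inf\calG^{(2)}<2\inf\calG$.
\end{prp}

\subsection{A channel from the free group}
Let $k$ be a large even integer.
In the rest of this section, $o(1)$ refers to $k\to\infty$ and is uniform in the state.

\begin{lem}
  \label{lem:free}
  There are $d$ and a symmetric channel $\Phi$ on $\mat_d$ with the following properties.
  \begin{enumerate}
  \item[(i)] Every pure state $P$ satisfies $\|\Phi P\|_\infty\le5/k$ and $\|\Phi P\|_2^2\le(k+10)/k^2$.
  \item[(ii)] $\|\Phi Y\|_2\le3k^{-1/4}\|Y\|_2$ for all $Y\ge0$ of rank at most $e^k$.
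  \item[(iii)] Let $\Theta=\frac12(\Phi\otimes\id+\id\otimes\Phi)$ and $\omega=\omega_d$.
    Then $\langle\omega,\Theta\omega\rangle\le5/k$,
    and $\Theta^{n+1}\omega$ has rank at most $k(2k)^n$ for each $n\ge0$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Consider the free group on $k/2$ generators, with word length $|g|$ and regular representation $\ell_g$.
  We use two known results.
  Haagerup's inequality \cite{Haa} states that
  \[ \Big\|\sum_{|g|=n}f(g)\ell_g\Big\|\le(n+1)\Big(\sum_{|g|=n}|f(g)|^2\Big)^{1/2}. \]
  The theorem of Collins and Male \cite{CoMa}, which extends \cite{HT},
  concerns the representation $U_g$ that maps the generators to independent Haar unitaries.
  It states that, as the dimension grows, almost surely
  $\|\sum f(g)U_g\|_\infty\to\|\sum f(g)\ell_g\|$ for all finitely supported $f$.
  The convergence is uniform on bounded sets of functions with a fixed finite support.
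  The representation $U_g\oplus\overline{U_g}$ obeys the same bounds,
  and it is unitarily equivalent to a real orthogonal representation $V_g$.
  By duality we thus have, in a sufficiently large dimension $d$,
  \begin{align}
    \label{eq:haagerup}
    \sum_{|g|=n}|\langle\varphi,V_g\psi\rangle|^2\le(n+1)^2+1
    \quad\text{for all $n\le k$ and all unit vectors $\varphi,\psi\in\setC^d$.}
  \end{align}
  Set $\Phi X=\frac1k\sum_{|g|=1}V_gXV_g^*$.
  The first bound in (i) is \eqref{eq:haagerup} for $n=1$.
  The second is \eqref{eq:haagerup} for $n=2$,
  because the words $g^{-1}h$ with $|g|=|h|=1$ and $g\ne h$ are distinct.

  Let $\nu$ be the uniform distribution on $\{|g|=1\}$.
  Haagerup's inequality for $n=1$ gives $\nu^{*k}(g)\le(2/\sqrt k)^k$ for all $g$.
  By \eqref{eq:haagerup}, each pure state $P$ therefore satisfies
  $\|\Phi^kP\|_2^2\le\|\Phi^kP\|_\infty\le(k+2)^3(2/\sqrt k)^k$.
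  If $Y$ is as in (ii) and $\|Y\|_2=1$, then $\|Y\|_1\le e^{k/2}$.
  Since $\Phi$ is self-adjoint,
  \[ \|\Phi Y\|_2\le\|\Phi^kY\|_2^{1/k}\le\sqrt{2e}\,(k+2)^{3/(2k)}k^{-1/4}\le3k^{-1/4}. \]

  The first bound in (iii) reads $\sum_{|g|=1}|d^{-1}\tr V_g|^2\le5$, and follows from \eqref{eq:haagerup} by convexity.
  Since $V_g$ is real, $(V_g\otimes\mathbf 1)\Omega_d=(\mathbf 1\otimes V_{g^{-1}})\Omega_d$.
  Thus $(\Phi\otimes\id)\omega=(\id\otimes\Phi)\omega$, and $\Theta\omega$ has rank at most $k$.
  Each further application of $\Theta$ multiplies the rank by at most $2k$.
\end{proof}

The gain comes from (iii): one jump of the pair leads from $\omega$ into $k$ dimensions,
whereas it leads from a pure product state into about $2k$.

For a faithful state $\rho$, let $r_0\ge r_1\ge\ldots$ be its eigenvalues and $P_i$ corresponding rank one eigenprojections.
Put $q_i=\langle P_i,\Phi P_0\rangle$. Then $r_i\le\frac12$ for $i\ge1$, and by Lemma \ref{lem:free}(i),
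\begin{align}
  \label{eq:q}
  \sum_iq_i=1,\qquad 0\le q_i\le\frac5k,\qquad\sum_iq_i^2\le\frac{k+10}{k^2}.
\end{align}

\subsection{The entropy production}
\begin{proof}[Proof of Proposition \ref{prp:register} for $j=1$]
  Let $\lambda=1/k$ and $w(a)=\log(1/a)+\log\log(1/a)+1$.
  The function $w$ is convex and decreasing on $(0,1/e)$. We shall prove that
  \begin{align}
    \label{eq:goal1}
    \inf\calG\ge\lambda\big(w(k^{-2})-o(1)\big),\qquad
    \inf\calG^{(2)}\le2\lambda\big(w(k^{-2})-\log2+o(1)\big).
  \end{align}
  We start from the following inequality, valid for all sufficiently small $a>0$:
  \begin{align}
    \label{eq:scalar}
    (r+a)\log(1/r)\ge a\,w(a)\quad\text{for }0<r\le\tfrac12 .
  \end{align}
  To verify it, put $L=\log(1/a)$ and $r=az/L$.
  If $r\le a$, the left-hand side is at least $a(z+L+\log L-\log z)$, and $z-\log z\ge1$.
  If $a\le r\le a^{3/4}$, it is at least $\frac32aL$. If $r\ge a^{3/4}$, it is at least $a^{3/4}\log2$.

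  For the lower bound in \eqref{eq:goal1}, we may assume that $\calG(\rho)\le\lambda w(k^{-2})$.
  Then $1-r_0\le S(\rho)=O(k^{-1}\log k)$.
  Since $\Phi\rho\ge r_0\Phi P_0$ and $-\log\rho\ge0$,
  \[ \calG(\rho)=(1-\lambda)S(\rho)-\lambda\langle\Phi\rho,\log\rho\rangle
  \ge(1-\lambda)r_0\sum_{i\ge1}(r_i+\lambda q_i)\log(1/r_i). \]
  By \eqref{eq:scalar}, Jensen's inequality and \eqref{eq:q}, the last sum is at least
  \[ \lambda\sum_{i\ge1,\,q_i>0}q_iw(\lambda q_i)
  \ge\lambda(1-q_0)\,w\Big(\frac{\lambda\sum_iq_i^2}{1-q_0}\Big)
  \ge\lambda\Big(1-\frac5k\Big)\big(w(k^{-2})-o(1)\big). \]
  All prefactors other than $\lambda$ are $1-O(k^{-1}\log k)$, and $w(k^{-2})=O(\log k)$. This proves the lower bound.

  For the upper bound, let $L=2\log k$ and $s=2\lambda/L$, and consider
  \[ \sigma=(1-s)\sum_{n\ge0}s^n\Theta^n\omega',\qquad\omega'=(1-t)\omega+t\,u\otimes u,\quad 0<t<1. \]
  Then $\sigma=(1-s)\omega'+s\Theta\sigma\ge s\Theta\sigma$.
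  Since $(\Phi-\id)^{(2)}=2(\Theta-\id)$ and the logarithm is operator monotone,
  \[ \calG^{(2)}(\sigma)\le S(\sigma)-2\lambda\langle\Theta\sigma,\log\sigma\rangle
  \le S(\sigma)+2\lambda\big(S(\Theta\sigma)+\log(1/s)\big). \]
  The right-hand side is continuous in $t$, so we may evaluate it at $t=0$.
  Lemma \ref{lem:free}(iii) and the bound for the entropy of a mixture give
  \begin{align*}
    S(\Theta\sigma)&\le\log k+O\big(s\log(k/s)\big)=\log k+o(1),\\
    S(\sigma)&\le s\log(e/s)+sS(\Theta\sigma)\le2\lambda(1+o(1)).
  \end{align*}
  As $\log(k/s)=L+\log L-\log2$, this proves \eqref{eq:goal1}.
\end{proof}

\subsection{The Dirichlet form}
\begin{proof}[Proof of Proposition \ref{prp:register} for $j=2$]
  Let $\lambda=\log^2k$. We shall prove that
  \begin{align}
    \label{eq:goal2}
    \inf\calG\ge\lambda-\Big(\frac12+o(1)\Big)\frac{\log^3k}k,\qquad
    \inf\calG^{(2)}\le2\lambda-\big(2-o(1)\big)\frac{\log^3k}k .
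  \end{align}
  Write $\sqrt\rho=\sqrt{r_0}P_0+Y$ and $Y=Y_1+Y_2$,
  where $Y_2$ collects the terms $\sqrt{r_i}P_i$ with $i\ge1$ and $r_i\le e^{-k}$.
  Lemma \ref{lem:free}(ii) applies to $Y_1$, so
  \[ \lambda\langle Y,\Phi Y\rangle\le6\lambda k^{-1/4}\|Y_1\|_2^2+2\lambda\|Y_2\|_2^2
  \le o(1)\sum_{i\ge1}r_i\log(1/r_i). \]
  Here we used that $\log(1/r_i)$ is at least $\log2$ for the terms in $Y_1$, and at least $k$ for those in $Y_2$.
  It follows that
  \[ \lambda-\calG(\rho)=\lambda\langle\sqrt\rho,\Phi\sqrt\rho\rangle-S(\rho)
  \le\frac{5\lambda}k+\sum_{i\ge1}\Big(2\lambda q_i\sqrt{r_i}-(1-o(1))\,r_i\log(1/r_i)\Big). \]
  By \eqref{eq:q}, a summand can be positive only if $\sqrt{r_i}\le20\lambda/k$.
  Then $\log(1/r_i)\ge(2-o(1))\log k$, and the summand is at most $\lambda^2q_i^2/((2-o(1))\log k)$.
  Summation, with \eqref{eq:q}, gives the first part of \eqref{eq:goal2}.

  For the second part, let $\Pi$ be the projection onto the range of $(\mathbf 1-\omega)(\Theta\omega)$.
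  By Lemma \ref{lem:free}(iii), $\tr\Pi\le k$ and $\langle\Pi,\Theta\omega\rangle\ge1-5/k$.
  With $s=k^{-1}\log^2k$, the state $\sigma=(1-s)\omega+s\Pi/\tr\Pi$ satisfies
  \begin{align*}
    2\lambda\langle\sqrt\sigma,\Theta\sqrt\sigma\rangle&\ge4\lambda\sqrt{\frac{s(1-s)}k}\Big(1-\frac5k\Big)=(4-o(1))\frac{\log^3k}k,\\
    S(\sigma)&\le s\log\frac{ek}s=(2+o(1))\frac{\log^3k}k .
  \end{align*}
  Since $\calG^{(2)}$ extends continuously to all states, this proves \eqref{eq:goal2}.
\end{proof}

\section{Loss in the logarithmic Sobolev constants}
\label{sct:lsi}
Proposition \ref{prp:register} says that the best defect $c$ in the inequality $\ent\le\lambda\fish_j+c$
more than doubles for two copies.
We now couple the system to a classical chain whose own surplus of dissipation pays for the defect $c$, and for hardly more.

\subsection{A classical control chain}
For $a,b>0$, put
\[ Q_1(a,b)=(a-b)\log\frac ab,\qquad Q_2(a,b)=(\sqrt a-\sqrt b)^2,\qquad\phi(a|b)=a\log\frac ab-a+b. \]
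Then $Q_2\le Q_1$ and $0\le\phi\le Q_1$.
A reversible chain is specified by a probability vector $\pi>0$ and symmetric edge weights $w_{xy}\ge0$.
For a probability vector $p>0$ with density $f=p/\pi$, let
\[ H(p)=\sum_xp_x\log f_x,\qquad I_j(p)=\sum_{\{x,y\}}w_{xy}Q_j(f_x,f_y). \]
Since $a-1-\log a\ge0$, we have
\begin{align}
  \label{eq:var}
  H(p)\le\sum_x\pi_x\phi(f_x|a)\quad\text{for every }a>0.
\end{align}

\begin{lem}
  \label{lem:control}
  Let $j\in\{1,2\}$, $c\ge0$, $K\ge1$ and $\eta>0$.
  There is a finite reversible chain with rational $\pi$ and two distinct states $*,\circ$,
  with $\pi_*\le\pi_\circ$ and $w_{*\circ}\ge K\pi_*$, such that every $p$ satisfies at least one of the inequalities
  \begin{align}
    \label{eq:A}
    I_j(p)&\ge H(p)+c\,p_*,\\
    \label{eq:B}
    I_j(p)&\ge H(p)+K\pi_*Q_j(f_*,f_\circ).
  \end{align}
  Moreover, there is a $\bar p$ with
  \begin{align}
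    \label{eq:tight}
    \bar p_*\ge1-\eta\quad\text{and}\quad I_j(\bar p)\le H(\bar p)+c+\eta.
  \end{align}
\end{lem}
\begin{proof}
  Let $n$ be a large integer and $\beta=\log n$. All error terms refer to $n\to\infty$ and are uniform in $p$.

  \emph{The case $j=2$.}
  Take two states with $(\pi_*,\pi_\circ)=(1,n)/(n+1)$ and $w_{*\circ}=R\pi_*$, where $R=\beta+c+\eta/2$.
  Then $I_2(p)=R(\sqrt{p_*}-\sqrt{p_\circ/n})^2$.
  If $p_*\ge n^{-1/2}$, then $I_2(p)\ge Rp_*(1-2n^{-1/4})$ and $H(p)\le p_*(\beta+o(1))$, which gives \eqref{eq:A}.
  If $p_*<n^{-1/2}$, then $f_*/f_\circ\le2\sqrt n$.
  The quotient $\phi(z|1)/Q_2(z,1)$ is bounded on bounded sets, and it is asymptotic to $\log z$ as $z\to\infty$.
  So \eqref{eq:var} with $a=f_\circ$ yields $H(p)\le(\frac12+o(1))\beta\pi_*Q_2(f_*,f_\circ)$, which gives \eqref{eq:B}.
  For $\bar p_\circ=1/n$, we have $I_2(\bar p)\le R$ and $H(\bar p)=\beta+o(1)$, which gives \eqref{eq:tight}.

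  \emph{The case $j=1$.}
  Fix an integer $N>3(K+1)$, and take three states $0$, $1=\circ$ and $2=*$, with
  \[ (\pi_0,\pi_1,\pi_2)=\frac{(n^N,n,1)}{n^N+n+1},\qquad w_{21}=R\pi_2,\quad w_{10}=2\pi_1,\quad w_{20}=0. \]
  Here $R=N+\beta^{-1}\big(c+\eta/2-N\log(eB/N)\big)$ and $B=(N-1)\beta$.
  Thus $R=N+O(\beta^{-1}\log\beta)$, and
  \begin{align}
    \label{eq:R}
    (R-N)\beta+R\log(eB/R)=c+\eta/2+o(1).
  \end{align}

  Assume first that $p_2\ge n^{-N/2}$, and put $x=p_1/p_2$.
  From $y\log(1/y)\le\sqrt y$, $Q_1\ge\phi$ and $f_0\le2$ we obtain
  \begin{align*}
    \pi_2Q_1(f_2,f_1)&=p_2(1-x/n)\log(n/x)\ge p_2\big(\beta-\log x-\sqrt{x/n}\big),\\
    \pi_1Q_1(f_1,f_0)&\ge p_1(\log f_1-2).
  \end{align*}
  Further, $\log f_2=\log p_2+N\beta+o(1)$, $\log f_1\ge\log p_2+\log x+B$,
  and $p_0\log f_0\le-\log\pi_0=o(1)p_2$. Altogether,
  \[ \frac{I_1(p)-H(p)}{p_2}\ge(R-N)\beta-R\log x+Bx+(x-1)\log p_2+x(\log x-4)-\sqrt x-o(1). \]
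  For $x\ge1$, the right-hand side is at least $x(B-N\beta/2-R-5)-O(\log\beta)$, which tends to infinity.
  For $x\le1$, we have $(x-1)\log p_2\ge0$ and $x(\log x-4)-\sqrt x\ge-6\sqrt x$.
  Put $y=Bx/R$, and note that $y-\log y\ge\max\{1,\frac12\sqrt y\}$.
  The right-hand side is then at least
  \[ (R-N)\beta+R\log(B/R)+(R-o(1))(y-\log y)-o(1)\ge c+\eta/2-o(1), \]
  by \eqref{eq:R}. So \eqref{eq:A} holds.

  Assume next that $p_2<n^{-N/2}$, and put $s=\log(f_2/f_1)$ and $t=\log(f_1/f_0)$. We claim that
  \begin{align}
    \label{eq:cross}
    (f_2-f_1)t\le\tfrac23N\,Q_1(f_2,f_1)+en^{3/4}Q_1(f_1,f_0).
  \end{align}
  This is clear if $st\le0$ or $|t|\le\frac23N|s|$.
  Otherwise $s$ and $t$ have the same sign, and $|s|<3|t|/(2N)\le|t|$.
  If both are negative, then $f_1-f_2\le f_1|t|\le f_0-f_1$, which suffices.
  If both are positive, then $p_1<np_2=o(1)$, so $f_0\ge\frac12$, while $f_1<f_2\le2n^{N/2}$.
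  Hence $t\le N\beta/2+\log4$ and $e^s\le en^{3/4}$.
  Now $f_2-f_1=e^sf_1(1-e^{-s})\le e^s(f_1-f_0)$ proves \eqref{eq:cross}.
  We combine \eqref{eq:cross} with \eqref{eq:var} for $a=f_0$ and with the identity
  $\phi(f_2|f_0)=\phi(f_2|f_1)+\phi(f_1|f_0)+(f_2-f_1)t$. This yields
  \[ H(p)\le\big(1+\tfrac23N\big)\pi_2Q_1(f_2,f_1)+(1+o(1))\pi_1Q_1(f_1,f_0). \]
  Since $1+\frac23N<N-K$, we obtain \eqref{eq:B}.

  Finally, define $\bar p$ by $\bar p_0=1/\beta$ and $\bar p_1/\bar p_2=R/B$. Then $\bar p_2\to1$, and
  \[ I_1(\bar p)\le R\bar p_2\big(\beta+\log(B/R)\big)+2B\bar p_1+o(1),\qquad
  H(\bar p)=N\beta\bar p_2+B\bar p_1+o(1). \]
  In view of \eqref{eq:R}, this gives \eqref{eq:tight}.
\end{proof}

\subsection{Extension from a subalgebra}
The coupled system lives on a unital $*$-subalgebra $\calN$ of a matrix algebra.
The definitions of symmetric generators and of $\alpha_j$ carry over to $\calN$, with states restricted to $\calN$.

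\begin{lem}
  \label{lem:extend}
  Let $\gen$ be a symmetric generator on $\calN\subset\mat_D$ with $\alpha_j(\gen)\ge1$, and let $0<a<1$.
  Then $\gen$ extends to a primitive symmetric generator $\tilde\gen$ on $\mat_D$ with $\alpha_j(\tilde\gen)\ge a$.
\end{lem}
\begin{proof}
  Let $E$ be the trace-preserving conditional expectation onto $\calN$.
  For large $T$, the map $\Psi=\id+\gen/T$ is a symmetric channel on $\calN$,
  and $\tilde\gen=T(\Psi E-\id)$ is a symmetric generator that extends $\gen$.
  Primitivity will follow from $\alpha_j(\tilde\gen)>0$.

  Let $j=1$. Monotonicity of the quantum relative entropy under $E$ gives
  $\langle\sigma,\log\rho\rangle\le\langle\sigma,\log E\rho\rangle$ for all states $\sigma\in\calN$.
  With $\sigma=\Psi E\rho$, we obtain for $T\ge1$ that
  \[ \fish_1^{\tilde\gen}(\rho)\ge T\big(\ent(\rho)-\ent(E\rho)\big)+\fish_1^\gen(E\rho)\ge\ent(\rho). \]

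  Let $j=2$. With $X=\sqrt\rho$, we have
  $\fish_2^{\tilde\gen}(\rho)=T\|X-EX\|_2^2-\langle EX,\gen EX\rangle$.
  Suppose that $\fish_2^{\tilde\gen}(\rho_T)<a\ent(\rho_T)$ along a sequence $T\to\infty$.
  Each limit point $\rho$ lies in $\calN$ and satisfies $\fish_2^\gen(\rho)\le a\ent(\rho)$. Hence $\rho_T\to u$.
  Near $u$ one has $\ent(\rho)=(2+o(1))\|X^\perp\|_2^2$, where $X^\perp$ is the traceless part of $X$.
  This expansion, applied in $\calN$, also shows that $\gen$ has spectral gap at least $2$.
  For $T\ge2$ the same is then true for $\tilde\gen$,
  so $\fish_2^{\tilde\gen}(\rho_T)\ge(1-o(1))\ent(\rho_T)$. This is a contradiction.
\end{proof}

\subsection{Proof of the main theorem}
It remains to prove Theorem \ref{thm:main}(b).
Fix $j$, and take $d$, $\Phi$ and $\lambda$ from Proposition \ref{prp:register}.
Put $\gen_*=\lambda(\Phi-\id)$ and $c=\log d-\inf\calG\ge0$. Then
\begin{align}
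  \label{eq:defect}
  \fish_j^{\gen_*}\ge\ent-c,\qquad\text{whereas}\qquad
  \fish_j^{\gen_*^{(2)}}(\sigma)=\ent(\sigma)-2c-\Delta
\end{align}
for some $\Delta>0$ and some faithful state $\sigma\in\mat_d\otimes\mat_d$.

For positive definite matrices $A,B$ with eigenvalues $a_l,b_{l'}$ and orthonormal eigenvectors $\varphi_l,\psi_{l'}$, put
\[ Q_j(A,B)=\sum_{l,l'}Q_j(a_l,b_{l'})|\langle\varphi_l,\psi_{l'}\rangle|^2 . \]
That is, $Q_1(A,B)=\langle A-B,\log A-\log B\rangle$ and $Q_2(A,B)=\|\sqrt A-\sqrt B\|_2^2$.
Again $Q_1\ge Q_2$.
Since the scalar $Q_j$ is convex and homogeneous,
\begin{align}
  \label{eq:Q}
  Q_j(A,B)\ge Q_j(\tr A,\tr B),\quad\text{with equality if $A$ and $B$ are proportional.}
\end{align}
Let $V(\rho)=\|(\sqrt\rho)^\perp\|_2^2$ and $C=8d$. Each state on $\setC^d$ satisfies
\begin{align}
  \label{eq:crude}
  \ent(\rho)\le d\|\rho-u\|_2^2\le4d\|\sqrt\rho-\sqrt u\|_2^2\le C\,V(\rho).
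\end{align}
The depolarizing generator $\gen_0X=3C(u\tr X-X)$ has
$\fish_j^{\gen_0}(\rho)=\frac32C\int Q_j(\rho,U\rho U^*)\dd\mu_0\ge3C\,V(\rho)$.

\emph{The coupled generator.}
Take the chain from Lemma \ref{lem:control} with $K=2C$ and a small $\eta>0$.
Write $\pi_x=\nu_x/\nu$ with positive integers $\nu_x$, and let
\[ \calN=\Big\{\bigoplus_x\mathbf 1_{\nu_x}\otimes A_x\,;\,A_x\in\mat_d\Big\}\subset\mat_{\nu d},\qquad
(\gen A)_x=\sum_y\frac{w_{xy}}{\pi_x}(A_y-A_x)+\gen_xA_x, \]
where $\gen_x=\gen_0$ for all $x\neq*$. This is a symmetric generator on $\calN$.
A faithful state in $\calN$ has the form $\rho=\bigoplus_x(p_x/\nu_x)\mathbf 1_{\nu_x}\otimes\rho_x$
with states $\rho_x$, and
\begin{align}
  \label{eq:blocks}
  \ent(\rho)=H(p)+\sum_xp_x\ent(\rho_x),\qquad
  \fish_j^\gen(\rho)=\sum_{\{x,y\}}w_{xy}Q_j(f_x\rho_x,f_y\rho_y)+\sum_xp_x\fish_j^{\gen_x}(\rho_x).
\end{align}

\emph{One copy.}
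We claim that $\alpha_j(\gen)\ge1$.
If $p$ satisfies \eqref{eq:A}, then \eqref{eq:defect}--\eqref{eq:blocks} give
\[ \fish_j^\gen(\rho)\ge I_j(p)+p_*\big(\ent(\rho_*)-c\big)+\sum_{x\ne*}p_x\ent(\rho_x)\ge\ent(\rho). \]
If $p$ satisfies \eqref{eq:B}, we apply \eqref{eq:Q} to all edges, except for a portion $K\pi_*$ of the weight $w_{*\circ}$.
This gives
\[ \fish_j^\gen(\rho)\ge H(p)+2C\pi_*Q_2(f_*\rho_*,f_\circ\rho_\circ)+3C\sum_{x\neq*}p_xV(\rho_x). \]
By \eqref{eq:crude}, the triangle inequality and $\pi_*\le\pi_\circ$,
\[ p_*\ent(\rho_*)\le C\pi_*\big\|(\sqrt{f_*\rho_*})^\perp\big\|_2^2
\le2C\pi_*Q_2(f_*\rho_*,f_\circ\rho_\circ)+2Cp_\circ V(\rho_\circ). \]
Using \eqref{eq:crude} for the other blocks, we find again that $\fish_j^\gen(\rho)\ge\ent(\rho)$.

\emph{Two copies.}
Let $\hat\rho\in\calN\otimes\calN$ be the state whose block $(x,y)$ has weight $\bar p_x\bar p_y$ and carries the state $\sigma$.
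Then $\ent(\hat\rho)=2H(\bar p)+\ent(\sigma)$.
All blocks are proportional, so equality holds in \eqref{eq:Q}, and
\[ \fish_j^{\gen^{(2)}}(\hat\rho)=2I_j(\bar p)+\bar p_*\,\fish_j^{\gen_*^{(2)}}(\sigma)
+(1-\bar p_*)\,\fish_j^{\gen_0^{(2)}}(\sigma). \]
By \eqref{eq:tight} and \eqref{eq:defect},
\[ \fish_j^{\gen^{(2)}}(\hat\rho)-\ent(\hat\rho)\le-\Delta+\eta\Big(2+\fish_j^{\gen_0^{(2)}}(\sigma)\Big). \]
Since $\Delta$, $\sigma$ and $\gen_0$ do not depend on $\eta$, we can fix $\eta$ such that this is negative.

Finally, choose $a<1$ with $\fish_j^{\gen^{(2)}}(\hat\rho)<a\ent(\hat\rho)$,
and let $\tilde\gen$ be the extension from Lemma \ref{lem:extend}.
Its tensor square agrees with $\gen^{(2)}$ on $\calN\otimes\calN$. Therefore
$\alpha_j(\tilde\gen^{(2)})<a\le\alpha_j(\tilde\gen)$. \qed

\begin{rmk}
  \label{rmk:consequences}
  Theorem \ref{thm:main} has three immediate consequences for $P_t=e^{t\gen}$.
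  \begin{enumerate}
  \item For primitive symmetric generators, $\alpha_2(\gen)\ge\alpha$ holds if and only if
    $\|P_t\|_{2\to q(t)}\le1$ for all $t\ge0$,
    where $q(t)=1+e^{4\alpha t}$ and the norms refer to the normalized trace \cite{OZ,KT}.
    In the example for $j=2$, there are thus $t>0$ and $q>2$ with $\|P_t\|_{2\to q}=1<\|P_t\otimes P_t\|_{2\to q}$.
  \item In the example for $j=1$, and for small $t>0$,
    the contraction coefficient $\sup_\rho\ent(P_t\rho)/\ent(\rho)$ is at most $e^{-\alpha_1(\gen)t}$,
    while that of $P_t\otimes P_t$ is larger.
  \item Complete curvature bounds tensorise \cite{WZ}.
    So the generator in (a) has curvature at least $\frac12-\delta$, but complete curvature less than $-M$.
  \end{enumerate}
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BE} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123. Springer, 1985.

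\bibitem{BDR} S.~Beigi, N.~Datta, and C.~Rouz\'e. Quantum reverse hypercontractivity: its tensorization and application to strong converses. \emph{Comm. Math. Phys.}, 376, 2020.

\bibitem{BGJ} M.~Brannan, L.~Gao, and M.~Junge. Complete logarithmic Sobolev inequalities via Ricci curvature bounded below. \emph{Adv. Math.}, 394:108129, 2022.

\bibitem{CP} E.~J. Cand\`es and Y.~Plan. Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. \emph{IEEE Trans. Inform. Theory}, 57, 2011.

\bibitem{CDPP} P.~Caputo, P.~Dai~Pra, and G.~Posta. Convex entropy decay via the Bochner--Bakry--Emery approach. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 45, 2009.

\bibitem{CM17} E.~A. Carlen and J.~Maas. Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance. \emph{J. Funct. Anal.}, 273, 2017.

\bibitem{CM20} E.~A. Carlen and J.~Maas. Non-commutative calculus, optimal transport and functional inequalities in dissipative quantum systems. \emph{J. Stat. Phys.}, 178, 2020.

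\bibitem{Col} B.~Collins. Haagerup's inequality and additivity violation of minimum output entropy. \emph{Houston J. Math.}, 44, 2018.

\bibitem{CoMa} B.~Collins and C.~Male. The strong asymptotic freeness of Haar and deterministic matrices. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 47, 2014.

\bibitem{DR} N.~Datta and C.~Rouz\'e. Relating relative entropy, optimal transport and Fisher information: a quantum HWI inequality. \emph{Ann. Henri Poincar\'e}, 21, 2020.

\bibitem{EM} M.~Erbar and J.~Maas. Ricci curvature of finite Markov chains via convexity of the entropy. \emph{Arch. Ration. Mech. Anal.}, 206, 2012.

\bibitem{GG} L.~Gao and J.~Guo. Relative entropy decay via BKM coercivity for quantum Markov semigroups. arXiv:2609.15902, 2026.

\bibitem{GJL} L.~Gao, M.~Junge, and N.~LaRacuente. Fisher information and logarithmic Sobolev inequality for matrix-valued functions. \emph{Ann. Henri Poincar\'e}, 21, 2020.

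\bibitem{GJLL} L.~Gao, M.~Junge, N.~LaRacuente, and H.~Li. Complete positivity order and relative entropy decay. \emph{Forum Math. Sigma}, 13, 2025.

\bibitem{GR} L.~Gao and C.~Rouz\'e. Complete entropic inequalities for quantum Markov chains. \emph{Arch. Ration. Mech. Anal.}, 245, 2022.

\bibitem{GW} L.~Gao and L.~Wang. Quantum entropy contraction and factorization from hypercontractivity. arXiv:2609.20753, 2026.

\bibitem{Gross} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.}, 97, 1975.

\bibitem{Haa} U.~Haagerup. An example of a non nuclear $C^*$-algebra, which has the metric approximation property. \emph{Invent. Math.}, 50, 1979.

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group. \emph{Ann. of Math.}, 162, 2005.

\bibitem{Has} M.~B. Hastings. Superadditivity of communication capacity using entangled inputs. \emph{Nature Physics}, 5, 2009.

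\bibitem{HLSW} P.~Hayden, D.~Leung, P.~W. Shor, and A.~Winter. Randomizing quantum states: constructions and applications. \emph{Comm. Math. Phys.}, 250, 2004.

\bibitem{HW} P.~Hayden and A.~Winter. Counterexamples to the maximal $p$-norm multiplicativity conjecture for all $p>1$. \emph{Comm. Math. Phys.}, 284, 2008.

\bibitem{KT} M.~J. Kastoryano and K.~Temme. Quantum logarithmic Sobolev inequalities and rapid mixing. \emph{J. Math. Phys.}, 54, 2013.

\bibitem{King} C.~King. Hypercontractivity for semigroups of unital qubit channels. \emph{Comm. Math. Phys.}, 328, 2014.

\bibitem{Lieb} E.~H. Lieb. Convex trace functions and the Wigner--Yanase--Dyson conjecture. \emph{Adv. Math.}, 11, 1973.

\bibitem{MM} J.~Maas and D.~Matthes. Long-time behavior of a finite volume discretization for a fourth order diffusion equation. \emph{Nonlinearity}, 29, 2016. arXiv:1505.03178.

\bibitem{Meckes} E.~S. Meckes. \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press, 2019.

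\bibitem{MFW} A.~M\"uller-Hermes, D.~Stilck Fran\c{c}a, and M.~M. Wolf. Entropy production of doubly stochastic quantum channels. \emph{J. Math. Phys.}, 57, 2016.

\bibitem{MWZ} F.~M\"unch, M.~Wirth, and H.~Zhang. Intertwining curvature bounds for graphs and quantum Markov semigroups. arXiv:2401.05179, 2024.

\bibitem{OZ} R.~Olkiewicz and B.~Zegarlinski. Hypercontractivity in noncommutative $L_p$ spaces. \emph{J. Funct. Anal.}, 161, 1999.

\bibitem{Shor} P.~W. Shor. Equivalence of additivity questions in quantum information theory. \emph{Comm. Math. Phys.}, 246, 2004.

\bibitem{TPK} K.~Temme, F.~Pastawski, and M.~J. Kastoryano. Hypercontractivity of quasi-free quantum semigroups. \emph{J. Phys. A}, 47, 2014.

\bibitem{WZ} M.~Wirth and H.~Zhang. Complete gradient estimates of quantum Markov semigroups. \emph{Comm. Math. Phys.}, 387, 2021.

\end{thebibliography}

\end{document}
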